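\documentclass[amsmath,amssymb,aps,prb,onecolumn]{revtex4-2}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Optimal identification of fractal phases from a single wave function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a convolutional network with two neurons separates the ergodic, fractal and localized phases of the generalized Rosenzweig-Porter model from one wave function.
For matrix size \(N\) and error probability \(e^{-\ell}\), it locates the Anderson transition to within \((4+o(1))\sqrt{\ell/N}/\ln N\).
No classifier of that wave function has a smaller constant, and access to all eigenvectors gains at most a factor of two.
The ergodic transition is located at the same optimal rate.
With two more neurons the network generalizes, without retraining, to unknown on-site disorder, where it attains the optimal rate \((\ell/N)^{2/5}/\ln N\).
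For arbitrary hopping, a confident fractal verdict excludes both localization and ergodicity.
The results are analytical and concern large \(N\).
\end{abstract}

\maketitle

\section{Introduction}

Neural networks have become a common tool for drawing phase diagrams~\cite{carrasquilla}.
In disordered systems they can be applied directly to the intensities of an eigenstate, and in this way they distinguish metals from Anderson insulators~\cite{ohtsuki}.
It has proved harder to obtain precise critical points from them~\cite{theveniaut}.

Between the metal and the insulator there can be a \emph{fractal} phase, whose states occupy a diverging number of sites but a vanishing fraction of the system.
The standard example is the generalized Rosenzweig-Porter (gRP) model~\cite{kravtsov}.
Its eigenvectors in this phase have a Breit-Wigner profile with Gaussian fluctuations~\cite{bogomolny}, a picture now supported by several rigorous results~\cite{soosten,benigni,cipolloni,fss}.

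\v{C}ade\v{z} \emph{et al.}~\cite{cadez} trained a convolutional neural network (CNN) on 500 gRP eigenvectors per phase and found that it also recognizes the phases of other models.
They located the two gRP transitions with a precision of about 10\%.
Neither more training data nor larger matrices improved this appreciably, which obstructed finite-size scaling.
Their network also labeled a wide range of states of the three-dimensional Anderson model as fractal.
This leaves two questions: how precise can a classifier of wave functions be, and when can its verdict on another model be trusted?

We answer the first question by determining the best possible resolution and giving an explicit network that attains it.
At the Anderson transition the answer includes the leading constant, and the comparison is with all classifiers, whatever their architecture or training.
For the second question we prove two \emph{generalization} theorems.
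One gives the optimal resolution when the on-site disorder is unknown.
The other gives a weaker guarantee for every hopping matrix.

Section~\ref{sec:methods} defines the network and its resolution.
The gRP model is treated in Secs.~\ref{sec:grp} and~\ref{sec:res}, and other models in Sec.~\ref{sec:gen}.
Limitations and related work are discussed in Sec.~\ref{sec:disc}.
The appendices contain the proofs.

\section{Methods}
\label{sec:methods}

The input is the list of intensities \(p_i=|\psi_i|^2\), \(i=1,\dots,N\), of a normalized eigenvector.
We apply to \(\ln p_i\) a convolution of kernel size one with bias \(-\ln u\), then the logistic activation, and then global average pooling.
The output of this neuron is
\begin{equation}
S(u)=\frac1N\sum_{i=1}^N\frac{p_i}{p_i+u}.
\end{equation}
It is a smoothed fraction of the sites with intensity above \(u\).
The final layer compares linear combinations of such outputs with thresholds.
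The network does not depend on the order of the sites, so flattening a lattice has no effect on it.

A \emph{classifier} for a transition at \(\gamma_c\) is any rule that answers either \(\gamma<\gamma_c\) or \(\gamma>\gamma_c\).
It may be randomized and may have been trained on any amount of independent data.
Its \emph{resolution} is the infimum of the numbers \(\Delta\) such that its error probability is at most \(e^{-\ell}\) for all \(\gamma\in[0,3]\) with \(|\gamma-\gamma_c|\ge\Delta\).
Throughout, \(N\to\infty\) with
\begin{equation}
\ell/\ln N\to\infty,\qquad \ell\le N^{1/4},\qquad \varepsilon:=\sqrt{\ell/N}.
\end{equation}
The letters \(c,C\) denote positive constants, independent of \(N\), \(\ell\) and \(\gamma\), whose values may change between occurrences.

\section{Models and results}

\subsection{Generalized Rosenzweig-Porter model (\textbf{gRP})}
\label{sec:grp}

We use the real symmetric ensemble of Ref.~\cite{cadez}, multiplied by \(\sqrt{2N}\).
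The entries are independent centered Gaussians, with variance \(1\) on the diagonal and \(v=N^{-\gamma}/2\) off it.
Equivalently,
\begin{equation}
\label{eq:model}
H=D+W,\qquad \E W_{ij}^2=v(1+\delta_{ij}),\qquad t:=Nv,
\end{equation}
where \(W\) belongs to the Gaussian orthogonal ensemble (GOE) and \(D=\mathrm{diag}(d_i)\) has independent centered Gaussian entries of variance \(1-2v\).
The states near the band center are ergodic for \(\gamma<1\), fractal with dimension \(2-\gamma\) for \(1<\gamma<2\), and localized for \(\gamma>2\)~\cite{kravtsov}.
As in Ref.~\cite{cadez}, the input is the \emph{band-center eigenvector}, whose energy is closest to zero.

\subsection{Calibration and resolution on the gRP model}
\label{sec:res}

The two biases are the values of \(v\) at the transitions,
\begin{equation}
u_L=\frac1{2N^2},\qquad u_E=\frac1{2N}.
\end{equation}
For independent standard normal variables \(z\) and \(d\), define \(\lambda_E>0\) and \(s_E\) by
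\begin{equation}
\E\frac1{d^2+\lambda_E}=2,\qquad s_E=\E\frac{z^2}{z^2+d^2+\lambda_E}.
\end{equation}
The \emph{Anderson rule} declares a state localized if \(S(u_L)<1/2\).
The \emph{ergodic rule} declares it ergodic if \(S(u_E)>s_E\).
A state that meets neither condition is declared fractal.
No training data are needed.

\begin{theorem}
\label{thm:grp}
Let \(\Delta_0=\sqrt{\ell/N}/\ln N\). In the gRP model the following hold.

(a) The Anderson rule has resolution \((4+o(1))\Delta_0\).
Every classifier of the band-center eigenvector has resolution at least \((4-o(1))\Delta_0\) at \(\gamma_c=2\).

(b) The ergodic rule has resolution at most \(C\Delta_0\).

(c) At either transition, every classifier has resolution at least \((2-o(1))\Delta_0\), even if it is given \(H/\|H\|\), and hence all eigenvectors and all ratios of eigenvalues.
\end{theorem}

For example, with \(\ell=(\ln N)^2\), one wave function locates the Anderson transition to within \((4+o(1))/\sqrt N\) with error probability \(N^{-\ln N}\).
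This is much finer than the width \(1/\ln N\) of the finite-size crossover.
The network can therefore tell on which side of the critical point a sample lies while that sample is still deep inside the crossover.

The constants have a simple heuristic origin.
The eigenvalue equation reads \(\psi_i=(W\psi)_i/(E-d_i)\), which suggests that the small components are Cauchy distributed with scale \(\sqrt v\)~\cite{bogomolny}.
For such a sample, \(S(u)=1/2\) is the likelihood equation for the squared scale~\cite{copas}, and each component carries Fisher information \(1/8\) about \(\ln v\).
On the other hand, eigenvectors are unchanged when \(H\) is rescaled.
A change of \(\gamma\) is thus equivalent to a change in the variance of only \(N\) diagonal entries, each carrying information \(1/2\).

A proof has to control the dependence between \(\psi\) and \(W\), including at \(\gamma=2\), where the Breit-Wigner peak holds only a few sites and does not self-average.
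Appendix~\ref{app:gauss} does this for all \(\gamma\) at once.
Parts (a) and (c) are proved in Appendix~\ref{app:anderson}, and part (b) in Appendix~\ref{app:ergodic}.

\subsection{Generalization to other models}
\label{sec:gen}

\subsubsection{Rosenzweig-Porter models with unknown disorder}

We keep Eq.~\eqref{eq:model}, but draw the \(d_i\) independently from an unknown density \(\rho\).
For a fixed \(B\ge10\) we assume only
\begin{equation}
\label{eq:class}
\rho\le B,\qquad \rho(0)\ge 1/B,\qquad |\rho''|\le B\ \text{ on }[-1/B,1/B],\qquad \int e^{x^2/B}\rho(x)\,dx\le B.
\end{equation}
Centered box and Gaussian distributions qualify for suitable \(B\).
We define the exponent by
\begin{equation}
4\pi\rho(0)^2v=N^{-\gamma}.
\end{equation}
This agrees with the previous definition for a standard normal \(\rho\).
It ensures that the golden-rule number of resonant sites, \(\pi\rho(0)^2N^2v\), is the same function of \(\gamma\) for every \(\rho\).
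Resolution now refers to the worst \(\rho\) in the class~\eqref{eq:class}, and constants may depend on \(B\).

We add two neurons and form
\begin{equation}
V=4S(4u_*)-S(u_*),\qquad u_*=u_L/b^2,\qquad b=(\ell/N)^{1/5}.
\end{equation}
At \(\gamma=2\) the gRP model gives \(V\simeq b\).
We use this value as the threshold for all \(\rho\).

\begin{theorem}
\label{thm:unknown}
(a) Applied to the band-center eigenvector, the rule that declares a state localized if \(V<b\) has resolution at most \(C(\ell/N)^{2/5}/\ln N\).

(b) Every classifier has resolution at least \(c(\ell/N)^{2/5}/\ln N\) at \(\gamma_c=2\), even if it is given the whole matrix \(H\).

(c) The ergodic rule, unchanged, has resolution at most \(C/\ln N\).
\end{theorem}

The cost of not knowing the disorder is thus a change of the exponent from \(1/2\) to \(2/5\).
The reason is that \(V\) acts as a kernel estimate of \(\rho(0)\) with bandwidth of order \(b\), although the \(d_i\) are never observed.
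The proof is in Appendix~\ref{app:unknown}.

\subsubsection{Anderson models and power-law banded matrices}

We now take \(H=T+\mathrm{diag}(\omega_i)\).
The \(\omega_i\) are independent with densities bounded by \(B\), and \(T\) is \emph{any} Hermitian matrix independent of them.
This covers the three-dimensional Anderson model, the two kinds of random graphs and the power-law banded matrices of Ref.~\cite{cadez}.

Let \(I\) be an energy interval that contains on average at least \(N|I|/B\) levels.
Angular brackets denote the disorder-averaged sum over eigenvectors with energy in \(I\), divided by their mean number.
Let \(m(x)=\sum_ip_i\mathbf 1(p_i>x)\) be the weight carried by intensities above \(x\).

\begin{theorem}
\label{thm:graph}
For all \(N\) and all \(u,x>0\), with \(C\) depending only on \(B\),
\begin{equation}
\label{eq:graph}
\langle m(x)\rangle\le C\left[\langle1-S(u)\rangle+\frac1{N\sqrt{ux}}+\frac1{N|I|}\right]^{1/2}.
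\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:graph}.
To apply the theorem, we read the original two neurons as class probabilities,
\[
P_L=1-S(u_L),\qquad P_F=S(u_L)-S(u_E),\qquad P_E=S(u_E).
\]
Suppose that \(N|I|\to\infty\) and that the fractal verdict becomes confident, \(\langle P_F\rangle\to1\).

Then the states are not localized.
Indeed, \(1-S(Ku_L)\le KP_L\) for \(K\ge1\).
Taking \(u=Ku_L\) in Eq.~\eqref{eq:graph}, and letting first \(N\) and then \(K\) diverge, gives \(\langle m(x)\rangle\to0\) for every fixed \(x>0\).
No site retains a finite share of the norm.

The states are not ergodic either.
Directly from the definitions, \(1-m(K/N)\le(K+1/2)P_E\).
For every fixed \(K\), almost all of the norm therefore lies on fewer than \(N/K\) sites.

The theorem also bounds the information dimension.
If \(\langle S(N^{-\alpha})\rangle\to1\) for some \(\alpha<2\), then choosing \(x=N^{\alpha-2+\delta}\) with arbitrarily small \(\delta>0\) yields
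\begin{equation}
\label{eq:D1}
\liminf_{N\to\infty}\frac{\langle-\sum_ip_i\ln p_i\rangle}{\ln N}\ge2-\alpha .
\end{equation}
The gRP relation \(D_1=2-\gamma\) thus persists as a lower bound for every hopping matrix.
Equation~\eqref{eq:D1} is a one-sided counterpart of the multifractal symmetry of Ref.~\cite{mfme}.

Finally, for any set \(\Lambda\) of sites, the inequality \(p/(p+u)\le\sqrt{p/4u}\) gives
\(S(u_L)\le|\Lambda|/N+\sum_{i\notin\Lambda}|\psi_i|\).
States with uniformly summable tails therefore have \(P_L\to1\) in any model.

\section{Discussion and conclusions}
\label{sec:disc}

The 10\% precision reported in Ref.~\cite{cadez} does not reflect a limit on the information in a wave function at large \(N\).
The attainable resolution decreases as a power of \(N\), and at the Anderson transition a single logistic neuron is asymptotically as good as any network.
This neuron responds to intensities of order \(N^{-2}\).
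A CNN fed with \(p_i\) instead of \(\ln p_i\) may have difficulty seeing them, although we have not proved that this explains the earlier saturation.

Our results have several limitations.
Theorems~\ref{thm:grp} and~\ref{thm:unknown} are asymptotic, and we make no numerical comparison at the size \(N=2048\) used in Ref.~\cite{cadez}.
At the ergodic transition we determine the optimal rate but not its constant.
Theorem~\ref{thm:graph} validates confident verdicts, but it gives no resolution and does not say that every fractal phase is detected.
Critical quasiperiodic states and the mass-deformed Sachdev-Ye-Kitaev model are not covered.

The closest rigorous work is that of Fyodorov, Shcherbina and Shcherbina~\cite{fss}.
They apply the Kac-Rice method of Ref.~\cite{fyodorov} to the unitary model with \(1<\gamma<2\) and obtain participation sums and extreme values.
We start from the real analog of their eigenpair density and use the same Gaussian linearization.
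We replace their saddle-point evaluation of the determinant by two inequalities, Lemma~\ref{lem:det} and Eq.~\eqref{eq:signs}.
These remain effective at the transitions and control exponentially small probabilities.

Optimal predictors for phase classification, and their relation to Fisher information, were studied in general terms in Refs.~\cite{arnold1,arnold2}.
The information in individual many-body eigenstates was explored numerically in Ref.~\cite{kliczkowski}.
Limiting the sharpness of a transition by counting disorder variables, as in Theorem~\ref{thm:grp}(c), is the idea of Refs.~\cite{chayes,feldman}.
The exponent \(2/5\) and the perturbation used in Theorem~\ref{thm:unknown}(b) are classical in density estimation~\cite{tsybakov}.
The new point is that these limits are reached from a single eigenvector.

\appendix

\section{Gaussian comparison for an eigenvector}
\label{app:gauss}

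This appendix applies both to the gRP model and to the class~\eqref{eq:class}.
We call an event \emph{rare} if its probability is at most \(Ce^{-2\ell}\), uniformly in \(\gamma\) and \(\rho\).
Note that \(N^C=e^{o(\ell)}\).
We use standard concentration inequalities and GOE estimates~\cite{blm,agz}.
Outside a rare event,
\begin{gather}
\|W\|\le3\sqrt t,\qquad \sum_id_i^2\le CN,\qquad \min_i|d_i|\le N^{-1/2},\label{eq:good}\\
\Big|\frac1N\#\{i:d_i\in J\}-\rho(J)\Big|\le C\big(\varepsilon\sqrt{\rho(J)}+\varepsilon^2\big)\quad\text{for all intervals }J.\label{eq:intervals}
\end{gather}
Here \(\rho(J)=\Prob(d_i\in J)\).
The last bound follows from Bernstein's inequality and a union bound over intervals whose endpoints are quantiles of order \(k/N\).

Fix \(D\) satisfying these conditions.
Write \(A=D-E\) and \(\overline X=\psi^TX\psi\), and let \(H_\perp\) be the compression of \(H\) to \(\psi^\perp\).
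The change of variables from \(H\) to an eigenpair \((\psi,E)\) and \(H_\perp\) has Jacobian \(|\det(H_\perp-E)|\).
In a basis beginning with \(\psi\), the eigenvalue equation fixes the first column of \(W\).
The entries of that column have variances \(2v,v,\dots,v\) and are independent of the remaining GOE block.
Hence, for \(F\ge0\),
\begin{equation}
\label{eq:KR}
\E_W\sum_aF(\psi^{(a)},E_a,H_\perp)=c_N\int d\psi\,dE\;e^{-Q/2v}\,\E_W\big[|\det(H_\perp-E)|\,F\big],
\end{equation}
where \(\psi\) ranges over a hemisphere and
\[
Q=\overline{A^2}-\tfrac12\overline A^{\,2},\qquad c_N=(4\pi v)^{-1/2}(2\pi v)^{-(N-1)/2}.
\]
Let \(\pi_E\) be the probability measure on the sphere with density proportional to \(e^{-Q/2v}\).

\begin{lemma}
\label{lem:det}
For a set \(\mathcal B\) of pairs \((\psi,E)\) with \(|E|\le N\), and sections \(\mathcal B_E\),
\[
\Prob_W(\text{some eigenpair lies in }\mathcal B)\le N^C\sup_E\pi_E(\mathcal B_E).
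\]
\end{lemma}

\emph{Proof.}
We first show that \(\mathcal D(\psi)=\E_W|\det(H_\perp-E)|\) varies by at most a factor \(N^C\) over the sphere.
Let \(O\) be the reflection exchanging \(\psi\) and \(\psi'\).
By invariance of the GOE, \(\mathcal D(\psi')\) is obtained from \(\mathcal D(\psi)\) by adding \(M=(OAO-A)_\perp\) inside the determinant.
This matrix has rank at most two and Frobenius norm at most \(CN\).

Decompose \(W_\perp=W'+\sqrt{2v}\,\xi M/\|M\|_F\), with \(\xi\) standard normal and independent of \(W'\).
Given \(W'\), the determinant is a polynomial \(P(\xi)\) of degree at most two.
Adding \(M\) shifts \(\xi\) by \(r=\|M\|_F/\sqrt{2v}\le N^C\).
Since all norms on quadratic polynomials are equivalent, \(\E|P(\xi+r)|\le C(1+r^2)\E|P(\xi)|\).
Thus \(\mathcal D(\psi')\le N^C\mathcal D(\psi)\).

At each energy, the normalized density in Eq.~\eqref{eq:KR} is therefore at most \(N^C\pi_E\).
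The total number of eigenpairs is \(N\), which proves the lemma. \(\square\)

Completing the square shows that \(\pi_E\) is the \(\psi\)-marginal of the measure
\begin{equation}
\label{eq:joint}
\pi_E(d\psi,dy)\propto\exp\Big(-\frac{\overline{(D-y)^2}+(y-E)^2}{2v}\Big)\,d\psi\,dy .
\end{equation}
Given \(\psi\), the variable \(y\) is normal with mean \(E+\overline A/2\) and variance \(v/2\).
For each \(y\), define
\begin{equation}
g_i=\sigma_iz_i,\qquad \sigma_i^2=\frac v{(d_i-y)^2+\lambda},
\end{equation}
where the \(z_i\) are independent standard normals.
The number \(\lambda=\lambda(y)>-\min_i(d_i-y)^2\) is the unique solution of \(\sum_i\sigma_i^2=1\), and it satisfies \(\lambda\le t\).
Given \(y\), the vector \(\psi\) has the law of \(g\) conditioned on \(|g|=1\).

\begin{lemma}
\label{lem:gauss}
Let \(|y|\le2N\).
The density \(f\) of \(|g|^2\) satisfies \(c\le f(1)\le N^C\).
Given \(y\), the law of \((\psi_3,\dots,\psi_N)\) is at most \(N^C\) times that of \((g_3,\dots,g_N)\).
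\end{lemma}

\emph{Proof.}
The density \(f_{12}\) of \(g_1^2+g_2^2\) is at most \(1/(2\sigma_1\sigma_2)\le N^C\), and hence so is \(f\).
This bound also holds if \(\lambda(y)\) is replaced by any number in \((0,t]\).

The centered variable \(Y=|g|^2-1\) satisfies \(\E Y^4\le15(\E Y^2)^2\).
By H\"older's inequality, each sign of \(Y\) has probability at least \((\E Y^2)^2/(4\E Y^4)\ge1/60\).
Thus \(\Phi(r)=\Prob(|g|\le r)\) obeys \(1/60\le\Phi(1)\le59/60\).
Markov's inequality gives \(\Phi(11)\ge120/121\).
The function \(\ln\Phi\) is concave by Pr\'ekopa's theorem, so
\[
2f(1)=\Phi'(1)\ge\tfrac1{10}\Phi(1)\ln[\Phi(11)/\Phi(1)]\ge c.
\]
Finally, the ratio of the two laws in the statement is \(f_{12}(1-\sum_{i\ge3}\psi_i^2)/f(1)\le N^C\). \(\square\)

We now combine the lemmas.
Under Eq.~\eqref{eq:good}, the band-center eigenpair has \(|E|\le N^{-1/2}+3\sqrt t\) by Weyl's inequality, and \(|\overline A|=|\overline W|\le3\sqrt t\).
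For such a pair, Eq.~\eqref{eq:joint} gives conditional probability at least \(1/2\) to
\[
|y|\le\eta:=N^{-1/2}+6\sqrt t .
\]
Two sites contribute at most \(C/N\) to \(S\) or \(V\).
For any set \(\mathcal E\) of values we therefore have
\begin{equation}
\label{eq:master}
\Prob_W\big(S(\psi)\in\mathcal E,\ \|W\|\le3\sqrt t\big)\le N^C\sup_{|y|\le\eta}\Prob_z\big(S(g)\in\mathcal E'\big),
\end{equation}
and likewise for \(V\).
Here \(\mathcal E'\) is \(\mathcal E\) enlarged by \(C/N\), and \(S(g)\) is computed from the intensities \(g_i^2\).

For \(|y|\le\eta\) we have \(-4\eta^2\le\lambda\le\eta^2\), and hence
\begin{equation}
\label{eq:sandwich}
\frac{vz_i^2}{(|d_i|+3\eta)^2}\le g_i^2\le\frac{vz_i^2}{(|d_i|-3\eta)_+^2}.
\end{equation}
The two bounds do not involve \(y\).
Once the disorder is averaged, they are independent and identically distributed over the sites.

\section{Anderson transition and lower bounds}
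\label{app:anderson}

\subsection{Resolution of the Anderson rule}

Set \(\theta=(\gamma-2)\ln N\), so that \(u_L/v=e^\theta\).
Fix \(\delta>0\) and put \(\theta_1=(4+\delta)\varepsilon\).
Write \(d_i=\sqrt{1-2v}\,x_i\) with \(x_i\) standard normal.

If \(\theta\le-\theta_1\), then \(e^{\theta/2}\eta\le CN^{-1/2}\).
By Eq.~\eqref{eq:sandwich}, each summand of \(S(g)\) is at least
\[
\frac{z_i^2}{z_i^2+(e^{-\theta_1/2}|x_i|+CN^{-1/2})^2}.
\]
If \(\theta\ge\theta_1\), then \(\eta\le CN^{-1/2}\), and each summand is at most
\[
\frac{z_i^2}{z_i^2+e^{\theta_1}(\sqrt{1-N^{-2}}\,|x_i|-CN^{-1/2})_+^2}.
\]
Because \(z/x\) is a Cauchy variable,
\[
\E\frac{z^2}{z^2+\kappa^2x^2}=\frac1{1+\kappa},\qquad \mathrm{Var}\,\frac{z^2}{z^2+x^2}=\frac18 .
\]
Shifting \(|x|\) by \(r\) changes the mean of a bounded monotone function of \(|x|\) by \(O(r)\).
Since \(N^{-1/2}=o(\theta_1)\), the two bounding variables have means \(1/2\pm(1+o(1))\theta_1/8\) and variances \(1/8+o(1)\).
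Bernstein's inequality and Eq.~\eqref{eq:master} bound the error probability by
\[
N^Ce^{-(1-o(1))N\theta_1^2/16}+Ce^{-2\ell}.
\]
This is smaller than \(e^{-\ell}\) for large \(N\), which proves the upper bound in Theorem~\ref{thm:grp}(a).

\subsection{A change of measure}

All our lower bounds use the following standard argument.

\begin{lemma}
\label{lem:test}
Let \(\Prob_\pm\) be the laws of the data at two points on opposite sides of a transition.
Suppose that, for a reference law \(\Prob_0\), we have \(\Prob_\pm\ge N^{-C}e^{-\Lambda_\pm}\Prob_0\) on a set of \(\Prob_0\)-probability at least \(c\).
Suppose also that \(\Lambda_\pm\le(1-c)\ell\) with \(\Prob_0\)-probability tending to one.
Then every classifier errs with probability greater than \(e^{-\ell}\) at one of the two points.
\end{lemma}

\emph{Proof.}
Consider the set on which all these inequalities hold.
On it, one of the two answers is returned with \(\Prob_0\)-probability at least \(c/4\).
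At the point where that answer is wrong, its probability is at least \((c/4)N^{-C}e^{-(1-c)\ell}>e^{-\ell}\). \(\square\)

For Theorem~\ref{thm:grp}(c), note that \(H/\|H\|\) is a function of \(H/\sqrt v\).
The law of the latter depends on \(\gamma\) only through its \(N\) diagonal entries, which have variance \(1/v\).
Take \(\Prob_0\) at \(\gamma_c\) and \(\Prob_\pm\) at \(\gamma_c\pm\theta_1/\ln N\), with \(\theta_1=(2-\delta)\varepsilon\).
Under \(\Prob_0\), the log-likelihood ratios have mean \((1+o(1))N\theta_1^2/4\) and variance \(O(\ell)\).
Chebyshev's inequality and Lemma~\ref{lem:test} give the claim.

\subsection{Optimality for one eigenvector}

Now let \(\gamma=2\pm\theta_1/\ln N\) with \(\theta_1=(4-\delta)\varepsilon\).
We bound the density of the band-center eigenvector from below in two steps.

\emph{Selecting the band-center state.}
Decompose \(W_\perp\) into its traceless part and \(\tau\xi\) times the identity.
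Here \(\tau^2=2v/(N-1)\) and \(\xi\) is standard normal.
With all other variables fixed, \(q(\xi)=\det(H_\perp-E)e^{-\xi^2/2}\) is a combination of the first \(N\) orthonormal Hermite functions, each bounded by one.
Hence \(\|q\|_\infty^2\le N\|q\|_2^2\le N\|q\|_\infty\|q\|_1\), that is, \(\|q\|_\infty\le N\|q\|_1\).

Put \(E_0=\tau/(4N^2)\).
The set of \(\xi\) for which \(H_\perp\) has an eigenvalue in \([-E_0,E_0]\) has length at most \(1/(2N)\).
It therefore carries at most half of \(\|q\|_1\).
For \(|E|\le E_0\), requiring \(E\) to be the eigenvalue closest to zero thus reduces the density in Eq.~\eqref{eq:KR} by at most a factor of two.

\emph{Averaging the disorder.}
Let \(a_j=d_j-E\) with \(|E|\le E_0\), and let \(n_s\) be the centered normal density of variance \(s^2\).
Using \(|aE|\le E_0(a^2+1)/2\), we see that the density of \(a_j\) is at least \((1-CE_0)n_s\), for some \(s=1+O(N^{-2})\).
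Also \(Q\le\sum_ja_j^2\psi_j^2\).
Both bounds are even in each \(a_j\), so we may average the determinant over the signs of \(a_2,\dots,a_N\).

The determinant equals \(\psi^T\mathrm{adj}(A+W)\psi\).
It is affine in each \(a_j\), and its mixed derivative in \(a_2,\dots,a_N\) is \(\psi_1^2\).
Therefore
\begin{equation}
\label{eq:signs}
\E_{\rm signs}|\det(H_\perp-E)|\ge\Big|\E_{\rm signs}\Big[\det(H_\perp-E)\prod_{j\ge2}\mathrm{sgn}\,a_j\Big]\Big|=\psi_1^2\prod_{j\ge2}|a_j| .
\end{equation}
The integrals over the \(a_j\) now factorize.
For \(j\ge2\) they give Cauchy densities,
\[
\int|a|\,n_s(a)\frac{e^{-a^2\psi_j^2/2v}}{\sqrt{2\pi v}}\,da=\frac{\sigma}{\pi(\sigma^2+\psi_j^2)},\qquad \sigma=\frac{\sqrt v}{s}.
\]
The remaining factor is \((4\pi v)^{-1/2}\psi_1^2(1+s^2\psi_1^2/v)^{-1/2}\), which is at least \(c\) when \(\psi_1^2\ge1/2\).

Fix the sign of \(\psi\) by \(\psi_1>0\), and use the coordinates \(\psi'=(\psi_2,\dots,\psi_N)\), for which \(d\psi\ge d\psi'\).
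Integrating over \(|E|\le E_0\), we conclude that \(\psi'\) has density at least
\begin{equation}
N^{-C}\prod_{j\ge2}\frac{\sigma}{\pi(\sigma^2+\psi_j^2)}\qquad\text{on }|\psi'|^2\le1/2 .
\end{equation}

Let \(\Prob_0\) be the product Cauchy law with scale \(\sigma_0=\sqrt{u_L}\).
For a small constant \(r\), all coordinates are at most \(r\) in modulus with \(\Prob_0\)-probability bounded below.
Conditionally on this, \(\E|\psi'|^2\le Cr\).
Hence \(\Prob_0(|\psi'|^2\le1/2)\ge c\).

The relative entropy between Cauchy laws of scales \(\sigma_0\) and \(\sigma\) is \(\ln[(\sigma_0+\sigma)^2/(4\sigma_0\sigma)]\), which here equals \((1+o(1))\theta_1^2/16\).
The log-likelihood ratios of the product laws thus have mean \((1+o(1))N\theta_1^2/16\) and variance \(O(\ell)\).
Lemma~\ref{lem:test} completes the proof of Theorem~\ref{thm:grp}(a).

\section{Ergodic transition}
\label{app:ergodic}

Let \(\mathcal G(x)=\E[xz^2/(xz^2+1/2)]\), an increasing and strictly concave function.
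For a standard normal \(d\), define \(\lambda_t>0\) and \(\bar s(t)\) by
\[
X=\frac t{d^2+\lambda_t},\qquad \E X=1,\qquad \bar s(t)=\E\,\mathcal G(X).
\]
Then \(s_E=\bar s(1/2)\), and \(s_E<\mathcal G(1)\) by Jensen's inequality.

We claim that \(\bar s'>0\).
Write \(X=1/(\alpha d^2+\beta)\) with \(\alpha=1/t\) and \(\beta=\beta(\alpha)\).
Differentiating \(\E X=1\) gives \(\E[X^2(d^2+\beta')]=0\), while
\[
d\bar s/d\alpha=-\E[\mathcal G'(X)X^2(d^2+\beta')].
\]
We may therefore subtract from \(\mathcal G'(X)\) its value at \(d^2=-\beta'\).
Since \(\mathcal G'(X)\) increases with \(d^2\), the resulting integrand is positive, and the claim follows.

We treat three ranges of \(t\), separated by constants \(t_0<1/2<t_1\).

\subsection{Weak and strong hopping}
\label{app:outer}

For \(t\le t_0\), the upper bound in Eq.~\eqref{eq:sandwich} bounds the summands of \(S(u_E)\) by independent variables of mean at most \(C(\sqrt t+N^{-1/2})\).
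For small \(t_0\) this is below \(s_E/2\).
By Hoeffding's inequality and Eq.~\eqref{eq:master}, an ergodic verdict is rare.

For \(t\ge t_1\), fix a small \(\delta>0\) and let \(F(x)=(\delta-|x|)_+\).
By the semicircle law and Gaussian concentration, \(\tr F(W/\sqrt t)\ge c\delta^2N\) outside a rare event.
Adding \(D\) changes this trace by at most \(\sum_i|d_i|/\sqrt t\le CN/\sqrt t\).
For large \(t_1\), the band-center energy therefore satisfies \(|E|\le\delta\sqrt t\).

Next, \(0\le Q\le\overline{A^2}\).
Applying Jensen's inequality to the normalization of \(\pi_E\) shows that its density with respect to the uniform measure is at most
\[
\exp\Big(\sum_i(d_i-E)^2/2t\Big)\le e^{N(C/t+\delta^2)}.
\]
Under the uniform measure, \(S(u_E)\) has mean tending to \(\mathcal G(1)>s_E\), and it is a \(C\)-Lipschitz function of \(\psi\).
The event \(S(u_E)\le s_E\) thus has uniform measure at most \(e^{-c_1N}\), with an absolute constant \(c_1\).
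Choose \(\delta\) and \(t_1\) so that \(C/t_1+\delta^2<c_1/2\).
By Lemma~\ref{lem:det}, a non-ergodic verdict is rare.

\subsection{Intermediate hopping}

Let \(t_0\le t\le t_1\).
By Eq.~\eqref{eq:intervals}, the site average of a function of \(d_i\) differs from its expectation by at most \(C\varepsilon\) times its total variation.

\emph{The band-center energy is \(O(\varepsilon)\).}
Let \(G=(H-i\zeta)^{-1}\) and \(\mu(\zeta)=N^{-1}\tr G\), with \(N^{-1/2}\le\zeta\le1\).
Resampling one row and column changes \(\mu\) by at most \(C/(N\zeta)\).
McDiarmid's inequality gives
\begin{equation}
\label{eq:mcd}
\Prob(|\mu-\E\mu|>a)\le4e^{-ca^2N\zeta^2}.
\end{equation}
Let \(r\) be the \(i\)th column of \(H\) without its diagonal entry, and let \(G^{(i)}\) be the resolvent with site \(i\) removed.
The Schur complement formula reads \(G_{ii}=1/(H_{ii}-w)\), where \(w=i\zeta+r^TG^{(i)}r\).
Averaging over the standard normal \(H_{ii}\) bounds \(\mathrm{Im}\,G_{ii}\) above by \(2\), and below by a positive constant whenever \(w\) stays in a bounded set.

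By the symmetry \(H\to-H\), the mean \(\E\mu\) is imaginary.
Thus \(\E|\mu|^2\le C\) by Eq.~\eqref{eq:mcd}.
Given \(G^{(i)}\), the quadratic form \(r^TG^{(i)}r\) has mean \(t\mu+O(t/N\zeta)\) and variance at most \(2t^2/(N\zeta^2)\).
Hence \(\E|w|^2\le C\), and so \(c_2\le\E\,\mathrm{Im}\,\mu\le2\) for some constant \(c_2>0\).

Fix \(K>12/c_2\) and take \(\zeta=C_1\varepsilon\) with \(C_1\) large.
Outside a rare event, \(\mathrm{Im}\,\mu(\zeta)\ge c_2/2\) and \(\mathrm{Im}\,\mu(K\zeta)\le3\).
If \([-K\zeta,K\zeta]\) contained no eigenvalue, we would have \(\mathrm{Im}\,\mu(\zeta)\le(2/K)\,\mathrm{Im}\,\mu(K\zeta)\), a contradiction.
So \(|E|\le C\varepsilon\).

\emph{The auxiliary variable is \(O(\varepsilon)\).}
For \(|y|\le C\varepsilon\), the equation \(\sum_i\sigma_i^2=1\) and Eq.~\eqref{eq:intervals} give
\begin{equation}
\label{eq:lambda}
\lambda(y)=\lambda_t+O(\varepsilon).
\end{equation}
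In particular, \(\lambda_0:=\lambda(0)\ge c\).
The \(y\)-marginal of Eq.~\eqref{eq:joint} is proportional to \(e^{-(y-E)^2/2v}Z(y)\), where
\[
Z(y)=\int e^{-\overline{(D-y)^2}/2v}d\psi
=2(2\pi v)^{N/2}e^{\lambda_0/2v}f_y(1)\prod_i[(d_i-y)^2+\lambda_0]^{-1/2}.
\]
Here \(f_y\) is the density of \(|g|^2\) with \(\lambda\) set equal to \(\lambda_0\).
Lemma~\ref{lem:gauss} gives \(f_y(1)/f_0(1)\le N^C\) for \(|y|\le\eta\).

The function \(\ln[((d-y)^2+\lambda_0)/(d^2+\lambda_0)]\) of \(d\) has total variation at most \(C|y|\).
Its expectation is nonnegative, because the Gaussian density is symmetric and unimodal.
Consequently,
\[
Z(y)\le N^CZ(0)e^{CN\varepsilon|y|}.
\]
For \(|y|\le N^{-10}\), the integral defining \(Z\) shows that \(Z(y)\ge Z(0)/2\).
The normalization of the marginal is therefore at least \(N^{-C}e^{-C\ell}Z(0)\).
For a sufficiently large constant \(C_2\), we obtain
\[
\pi_E(C_2\varepsilon<|y|\le\eta)\le N^Ce^{C\ell}\int_{|y|>C_2\varepsilon}e^{-N(y-E)^2/2t_1+CN\varepsilon|y|}\,dy\le e^{-3\ell}.
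\]
Up to a rare event, the supremum in Eq.~\eqref{eq:master} can thus be restricted to \(|y|\le C_2\varepsilon\).

\emph{Conclusion.}
For such \(y\), Eqs.~\eqref{eq:intervals} and~\eqref{eq:lambda} give
\(\E_zS(g)=N^{-1}\sum_i\mathcal G(N\sigma_i^2)=\bar s(t)+O(\varepsilon)\).
Hoeffding's inequality then shows that, outside a rare event,
\begin{equation}
|S(u_E)-\bar s(t)|\le C\varepsilon .
\end{equation}
Since \(\bar s'\ge c\) on \([t_0,t_1]\) and \(\ln2t=(1-\gamma)\ln N\), the verdict is correct when \(|\gamma-1|\ge C\Delta_0\).
This proves Theorem~\ref{thm:grp}(b).

\section{Unknown disorder}
\label{app:unknown}

We have \(V=N^{-1}\sum_i\phi(p_i/u_*)\), where \(\phi(x)=3x^2/[(x+1)(x+4)]\) is increasing and at most \(3\).
Define the even kernel
\[
k(s)=\E\,\phi(z^2/s^2)=\E\Big[\frac{4z^2}{z^2+4s^2}-\frac{z^2}{z^2+s^2}\Big].
\]
It decreases in \(|s|\), and these two expressions give
\begin{equation}
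k(s)\le\frac C{1+s^4},\qquad |k'(s)|\le\frac C{1+s^2},\qquad\int k=\pi\,\E|z|=\sqrt{2\pi}.
\end{equation}
With \(\theta=(\gamma-2)\ln N\), put
\[
h=\sqrt{v/u_*}=\frac{b\,e^{-\theta/2}}{\sqrt{2\pi}\,\rho(0)}.
\]

Suppose first that \(|\theta|\le1\).
Then \(h\) is of order \(b\), and in Eq.~\eqref{eq:master} we have \(|y|\le CN^{-1/2}\) and \(|\lambda|\le C/N\).
The mean of \(V(g)\) over the \(z_i\) is \(N^{-1}\sum_iK(d_i)\), where
\[
K(d)=k\Big(h^{-1}\sqrt{((d-y)^2+\lambda)_+}\Big).
\]
For \(0<r<3\), the set \(\{K>r\}\) is an interval of length at most \(Cbr^{-1/4}\).
Apply Eq.~\eqref{eq:intervals} to these intervals and integrate over \(r\).
Since \(\varepsilon\sqrt b=b^3\), we find, uniformly in \(y\),
\[
\E_zV(g)=h\int\rho(y+hs)\,k\big(\sqrt{(s^2+\nu)_+}\big)\,ds+O(b^3),\qquad \nu=\lambda/h^2=O(b^3).
\]
The square root differs from \(|s|\) by at most \(\min(\sqrt{|\nu|},|\nu|/|s|)\).
By the bound on \(k'\), setting \(\nu=0\) changes the integral by \(O(b^3\ln(1/b))\).

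We then expand \(\rho\) about \(y\) for \(|hs|\le1/(2B)\).
The linear term cancels because \(k\) is even, and the remaining values of \(s\) contribute \(O(h^3)\).
As \(|y|=O(b^2)\), the integral equals \(\sqrt{2\pi}\rho(0)+O(b^2)\).

The variances of the summands \(\phi(g_i^2/u_*)\) add up to at most \(CNb\), and \(Nb^5=\ell\).
Bernstein's inequality and Eq.~\eqref{eq:master} therefore give, outside a rare event,
\begin{equation}
V=b\,e^{-\theta/2}\,[1+O(b^2)].
\end{equation}
The verdict is thus correct for \(Cb^2\le|\theta|\le1\).

For \(|\theta|>1\) we use Eq.~\eqref{eq:sandwich}, with \(h_\pm\) the values of \(h\) at \(\theta=\pm1\).
If \(\theta<-1\), then \(\eta/h=o(1)\), and the summands are at least \(\phi(z_i^2/(|d_i|/h_-+o(1))^2)\).
If \(\theta>1\), then \(\eta/h_+=o(1)\), and they are at most \(\phi(z_i^2/(|d_i|/h_+-o(1))_+^2)\).
The respective means are \((1+o(1))be^{1/2}\) and \((1+o(1))be^{-1/2}\).
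Bernstein's inequality bounds the probability of crossing the threshold by \(e^{-cNb}\), so an error is rare.
This proves Theorem~\ref{thm:unknown}(a).

For part (b), take a smooth compactly supported \(\chi\) with \(\int\chi=0\) and \(\chi(0)=1\).
Set
\[
\rho_\pm(x)=n_1(x)\pm ab^2\chi(x/b),\qquad v=u_L .
\]
For a small constant \(a>0\), both densities satisfy Eq.~\eqref{eq:class}.
Their exponents lie on opposite sides of \(2\), at distance at least \(cab^2/\ln N\).
Let the data be the pair \((D,W)\), and let \(\Prob_0\) correspond to \(\rho=n_1\).
The log-likelihood ratios have mean and variance \(O(a^2Nb^5)=O(a^2\ell)\).
Lemma~\ref{lem:test} applies for small \(a\).

Part (c) follows from Appendix~\ref{app:outer}, which used only a bounded density, Eq.~\eqref{eq:good} and the lemmas of Appendix~\ref{app:gauss}.
Indeed, \(t\notin[t_0,t_1]\) once \(|\gamma-1|\ge C/\ln N\).

\section{Arbitrary hopping}
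\label{app:graph}

We use spectral averaging~\cite{wegner,simon}.
The Schur complement formula gives \((H-E)^{-1}_{ii}=1/(\omega_i-w_i(E))\), where \(w_i\) does not depend on \(\omega_i\).
Differentiating in \(E\) yields
\begin{equation}
\label{eq:wprime}
w_i'(E)=(\omega_i-w_i(E))^2\sum_a\frac{p_i^{(a)}}{(E_a-E)^2}.
\end{equation}
Let \(H^{i,E}\) be the matrix obtained by replacing \(\omega_i\) with \(w_i(E)\).
It has the eigenvalue \(E\), with intensity \(1/w_i'(E)\) at site \(i\).
Since \(\partial E_a/\partial\omega_i=p_i^{(a)}\), a change of variables gives, for \(F\ge0\),
\begin{equation}
\label{eq:avg}
\E\sum_{E_a\in I}p_i^{(a)}F(E_a,H)=\E\int_I\rho_i(w_i(E))\,F(E,H^{i,E})\,dE ,
\end{equation}
where \(\rho_i\) is the density of \(\omega_i\).
If \(\mathcal N\) is the mean number of levels in \(I\), it follows that
\begin{equation}
\label{eq:mass}
\mathcal N\langle m(x)\rangle=\sum_i\E\int_I\rho_i(w_i(E))\,\mathbf 1\big(w_i'(E)<1/x\big)\,dE .
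\end{equation}

Put \(\beta=\langle1-S(u)\rangle\).
For \(L\ge1\), set \(\delta=L/(N\sqrt{ux})\).
We bound the contributions of four exceptional cases to Eq.~\eqref{eq:mass}.
\begin{enumerate}
\item \(E\) is within \(L/N\) of an end of \(I\). This contributes at most \(2BL\).
\item \(|\omega_i-w_i(E)|<\delta\). Averaging over \(\omega_i\) gives at most \(2B^2\delta N|I|\).
\item \(E\) is within \(L/N\) of a level \(E_a\in I\) with \(p_i^{(a)}<u\).
The mean number of such pairs \((a,i)\) is at most \(2\beta N\mathcal N\), so this contributes at most \(4BL\beta\mathcal N\).
\item \(H\) has no level within \(L/N\) of \(E\).
By rank-one interlacing, \(E\) is then the only level of \(H^{i,E}\) within that distance.
Reading Eq.~\eqref{eq:avg} backwards and summing over \(i\), the contribution is at most the mean number of levels of \(H\) in \(I\) that are isolated in this sense.
That number is at most \(N|I|/L+1\).
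\end{enumerate}
In every other case there is a level within \(L/N\) of \(E\) whose intensity at site \(i\) is at least \(u\).
Equation~\eqref{eq:wprime} then gives \(w_i'(E)\ge\delta^2uN^2/L^2=1/x\), so the indicator in Eq.~\eqref{eq:mass} vanishes.

Let \(R\) be the bracket in Eq.~\eqref{eq:graph}.
Dividing by \(\mathcal N\ge N|I|/B\), we obtain \(\langle m(x)\rangle\le C(LR+1/L)\).
For \(R<1\) choose \(L=R^{-1/2}\), and for \(R\ge1\) the theorem is trivial. \(\square\)

\begin{thebibliography}{99}
\bibitem{carrasquilla} J. Carrasquilla and R. G. Melko, Nat. Phys. \textbf{13}, 431 (2017).
\bibitem{ohtsuki} T. Ohtsuki and T. Mano, J. Phys. Soc. Jpn. \textbf{89}, 022001 (2020).
\bibitem{theveniaut} H. Th\'eveniaut and F. Alet, arXiv:1904.13165.
\bibitem{kravtsov} V. E. Kravtsov, I. M. Khaymovich, E. Cuevas, and M. Amini, New J. Phys. \textbf{17}, 122002 (2015).
\bibitem{bogomolny} E. Bogomolny and M. Sieber, Phys. Rev. E \textbf{98}, 032139 (2018).
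\bibitem{soosten} P. von Soosten and S. Warzel, Lett. Math. Phys. \textbf{109}, 905 (2019).
\bibitem{benigni} L. Benigni, arXiv:1711.07103.
\bibitem{cipolloni} G. Cipolloni, L. Erd\H{o}s, and J. Henheik, arXiv:2607.02446.
\bibitem{fss} Y. V. Fyodorov, M. Shcherbina, and T. Shcherbina, arXiv:2611.12858.
\bibitem{cadez} T. \v{C}ade\v{z}, B. Dietz, D. Rosa, A. Andreanov, K. Slevin, and T. Ohtsuki, \emph{Machine learning wave functions to identify fractal phases}, arXiv:2306.01402.
\bibitem{copas} J. B. Copas, Biometrika \textbf{62}, 701 (1975).
\bibitem{mfme} A. D. Mirlin, Y. V. Fyodorov, A. Mildenberger, and F. Evers, Phys. Rev. Lett. \textbf{97}, 046803 (2006).
\bibitem{fyodorov} Y. V. Fyodorov, arXiv:2506.21058.
\bibitem{arnold1} J. Arnold and F. Sch\"afer, arXiv:2203.06084.
\bibitem{arnold2} J. Arnold, N. L\"orch, F. Holtorf, and F. Sch\"afer, arXiv:2311.10710.
\bibitem{kliczkowski} M. Kliczkowski, J. Paw{\l}owski, and M. Haque, arXiv:2605.03043.
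\bibitem{chayes} J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. \textbf{57}, 2999 (1986).
\bibitem{feldman} N. Feldman, N. Davidson, and M. Goldstein, arXiv:2308.15532.
\bibitem{tsybakov} A. B. Tsybakov, \emph{Introduction to Nonparametric Estimation} (Springer, 2009).
\bibitem{blm} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities} (Oxford University Press, 2013).
\bibitem{agz} G. W. Anderson, A. Guionnet, and O. Zeitouni, \emph{An Introduction to Random Matrices} (Cambridge University Press, 2010).
\bibitem{wegner} F. Wegner, Z. Phys. B \textbf{44}, 9 (1981).
\bibitem{simon} B. Simon and T. Wolff, Commun. Pure Appl. Math. \textbf{39}, 75 (1986).
\end{thebibliography}

\end{document}
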